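# Piecewise constant controls are accurate to second order: the general case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate what is lost when the measurable controls of a nonlinear system are replaced by controls that are constant on the intervals of a uniform mesh of size $h$. The vector fields need not commute, and nothing is assumed about optimal controls. If the velocity sets are convex, the reachable set shrinks by $O(h^2)$ in the Hausdorff distance. For an arbitrary control region, the optimal value of a smooth cost changes by $O(h^2)$. The latter also holds for nonrandom controls entering the drift and the diffusion of a stochastic equation. The order two is optimal. The proofs expand to second order along a train of needle variations and cancel the one term that the adjoint equation does not remove.

## 1. Introduction

Fix $T>0$, $x_0\in\mathbb R^n$ and a nonempty Borel set $U\subset\mathbb R^m$. Consider the control system
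$$\dot x(t)=f(x(t),u(t)),\quad t\in[0,T],\qquad x(0)=x_0,\tag{1.1}$$
with solution $x^u$ and cost $J(u)=g(x^u(T))$. Time dependence and running costs can be included by adding state variables.

Let $\mathcal U$ be the set of Borel functions $u:[0,T]\to U$. For an integer $N\ge2$, put $h=T/N$, $t_k=kh$ and $I_k=[t_k,t_{k+1})$. Let $\mathcal U_h$ be the set of *mesh controls*, those constant on each $I_k$. The two reachable sets are
$$\mathcal R=\{x^u(T):u\in\mathcal U\},\qquad \mathcal R_h=\{x^u(T):u\in\mathcal U_h\}.$$
With $d_H$ the Hausdorff distance, the problem is to find the true order of
$$d_H(\mathcal R,\mathcal R_h)\qquad\text{and}\qquad \inf_{\mathcal U_h}J-\inf_{\mathcal U}J.\tag{1.2}$$
These quantities limit the accuracy of every method that uses one control value per step, however well it integrates (1.1).

The difficulty is already visible for $f=f_0+\sum u_if_i$ with $U$ convex. If $u$ is replaced by its mean on $I_k$, the leading error is a sum of Lie brackets $[f_i,f_j]$, multiplied by areas enclosed by the primitive of $(1,u)$. Three facts follow.

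1. Each area can be of order $h^2$, so the total error can be of order $h$.
2. A constant control encloses no area, so the error cannot be repaired within its own step.
3. In general no mesh control follows the whole trajectory with error $o(h)$ (Example 4.3).

A second-order estimate must therefore come from cancellation between different steps.

For convex velocity sets, first-order estimates are classical [2]. Veliov obtained order two for strongly convex and for linear differential inclusions [18, 19]. For control-affine systems, under additional hypotheses, he obtained order two for optimal values and convex reachable sets, and order $3/2$ for nonconvex reachable sets [20]. Further conditional estimates are in [21]. The high-order schemes of [4, 7] rest on matching the controls step by step. For noncommuting fields this requires richer controls in each step, and Krastanov and Veliov [10] carried it out for two fields. Order two is also known under coercivity and regularity of the optimal control [3].

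Without convexity, the known orders are $1/2$ [6] and, for finitely many modes, $1$ [15, 16]. The latter is the standard bound in mixed-integer optimal control. As far as we know, it has remained open whether order two holds in general, and no order above one was known for general systems in either setting.

We prove that order two does hold. It holds for the first quantity in (1.2) whenever the velocity sets are convex, and for the second, with a smooth cost, for every control region.

Our expansion resembles one in the work of Zhang and Zhang [22] on singular stochastic optimal controls; its deterministic ancestor is in [5]. They expand the cost to second order in the size of a needle variation and use adjoint equations to remove as many terms as possible. What remains is the increment of the Hamiltonian together with terms that still contain the variations of the state. These terms cannot be removed by duality and have to be evaluated.

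We apply such an expansion to $N$ needles that fill the whole interval. The surviving term is then exactly the obstruction to order two. We cancel it by a deterministic construction in the convex case, and make its mean negligible by a random rounding in the general case. For a controlled diffusion, the surviving term involves state derivatives up to order four, as in [22]. No theorem of [22] is needed.

Three other ingredients have precedents. Producing brackets by rotating controls is classical [17]. The rotation of a uniform variable in Appendix A is systematic sampling [14]. Keeping the law of an accumulated rounding error fixed is an idea from online discrepancy theory [13].

Section 2 collects notation and two lemmas, and Section 3 gives the variational formulas. The main results are stated in Section 4, with remarks and examples, and proved in Section 5. Two technical proofs are placed in the appendices.

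## 2. Preliminaries

The letter $C$ and the symbol $O(\cdot)$ refer to constants independent of $h$, of $x_0$ and of the controls. For (1.1) they depend only on $n$, $T$ and the constant $L$ in (C1) below.

For a finite signed measure $\mu$ on $U$, write $\varphi(\cdot,\mu)=\int\varphi(\cdot,a)\,\mu(da)$. A *relaxed control* is a finite mixture
$$\nu(t)=\sum_i\lambda_i(t)\delta_{a_i(t)},$$
where $a_i\in\mathcal U$ and the $\lambda_i\ge0$ are Borel functions with sum one. We identify $u$ with $\delta_{u(\cdot)}$. The solution of $\dot x=f(x,\nu)$, $x(0)=x_0$, is denoted by $x^\nu$. A *variation* is a measurable family $\mu(t)$ of signed measures on $U$ with total variation at most $C$.

We use Carathéodory's theorem in the following form: the mean of a bounded Borel $\mathbb R^d$-valued function under a probability measure is a convex combination of at most $d+1$ of its values.

**Lemma 2.1** (Hobby and Rice [8]). *For $\ell\in L^1(0,T;\mathbb R^q)$, there is a step function $\varepsilon:[0,T]\to\{-1,1\}$ with at most $q$ jumps such that $\int_0^T\varepsilon\ell\,dt=0$.*

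The next lemma rounds a sequence of mixtures. Its last property is the one that gains an order.

**Lemma 2.2.** *For $0\le k<N$ and $0\le i\le d$, let $w_{k,i}\in\mathbb R^d$ and $\lambda_{k,i}\ge0$ satisfy*
$$|w_{k,i}|\le r,\qquad \sum_i\lambda_{k,i}=1,\qquad \sum_i\lambda_{k,i}w_{k,i}=0.$$
*Then there are random indices $i_k$ and random vectors $\xi_0,\dots,\xi_N$ such that*
$$P(i_k=i)=\lambda_{k,i},\qquad \xi_{k+1}=\xi_k+w_{k,i_k},\qquad \mathbb E|\xi_k|^2\le C(d)r^2,$$
$$\mathbb E[\xi_k+\xi_{k+1}\mid i_k]=0.$$

*Proof.* See Appendix A. ∎

## 3. Variational formulations

We use the following conditions.

**(C1)** The map $f$ is Borel and differentiable in $x$. Moreover, $|f|\le L$, $|f_x|\le L$ and $|f_x(x,a)-f_x(y,a)|\le L|x-y|$.

**(C2)** The set $f(x,U)$ is convex for every $x$.

We also treat the stochastic system
$$dx=b(x,u)\,dt+\sigma(x,u)\,dW,\qquad x(0)=x_0,\qquad \mathcal J(u)=\mathbb E\,g(x(T)),\tag{3.1}$$
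where $W$ is a Brownian motion of any finite dimension and $u\in\mathcal U$ is nonrandom. For it we assume:

**(C3)** The set $U$ is bounded, $b=b_0+\sum_iu_ib_i$ and $\sigma=\sigma_0+\sum_iu_i\sigma_i$. The functions $b_i,\sigma_i,g$ of $x$ are smooth and bounded together with all their derivatives.

Taking $U$ to be the standard basis of $\mathbb R^m$, one sees that (C3) covers any finite family of smooth modes. Both systems will be reduced to the following structure.

**Definition 3.1.** A *frame* along a relaxed control $\nu$ is a Borel map
$$\Gamma=(V,M):[0,T]\times U\to\mathbb R^q\times\mathbb R^{q\times q}\cong\mathbb R^d,\qquad d=q+q^2,$$
which is bounded and Lipschitz in $t$, uniformly in $a$, and satisfies
$$V(t,a)-V(s,a)=\int_s^t\big[M(r,a)V(r)-M(r)V(r,a)\big]dr.\tag{3.2}$$
Here $(V(r),M(r)):=\Gamma(r,\nu(r))$.

Given a frame and variations $\mu,\mu'$, put
$$Y_\mu(t)=(A_\mu(t),B_\mu(t))=\int_0^t\Gamma(s,\mu(s))\,ds,\qquad [\mu,\mu']=\int_0^T\dot B_\mu A_{\mu'}\,dt,$$
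$$Q(\mu)=A_\mu(T)+[\mu,\mu],\qquad \|\mu\|^2=|Y_\mu(T)|^2+\int_0^T|Y_\mu|^2dt.$$
The term $A_\mu(T)$ plays the role of the Hamiltonian increment. The term $[\mu,\mu]$ is the one in which the first variation survives.

**Proposition 3.2.** *Let (C1) hold and let $\nu$ be a relaxed control. Put $x=x^\nu$, and let $\dot\Phi=f_x(x,\nu)\Phi$, $\Phi(0)=I$. Then*
$$V(t,a)=\Phi(t)^{-1}f(x(t),a),\qquad M(t,a)=\Phi(t)^{-1}f_x(x(t),a)\Phi(t)$$
*is a frame along $\nu$. For any relaxed control $\hat\nu$, with $\mu=\hat\nu-\nu$,*
$$|x^{\hat\nu}(t)-x(t)|\le C\Big(|A_\mu(t)|+\int_0^T|A_\mu|\,ds\Big),\tag{3.3}$$
$$|x^{\hat\nu}(T)-x(T)-\Phi(T)Q(\mu)|\le C\|\mu\|^2.\tag{3.4}$$

*Proof.* The matrix $\Phi^{-1}$ solves the adjoint equation $\frac d{dt}\Phi^{-1}=-\Phi^{-1}f_x(x,\nu)$. The functions $x,\Phi,\Phi^{-1}$ are Lipschitz, and differentiating $V(t,a)$ gives (3.2).

Put $z=\Phi^{-1}(x^{\hat\nu}-x)$. By Taylor's formula,
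$$\dot z=\dot A_\mu+\dot B_\mu z+\varrho,\qquad |\varrho|\le C\min(|z|,|z|^2).$$
Hence $e=z-A_\mu$ satisfies $e(0)=0$ and $|\dot e|\le C(|A_\mu|+|e|)$. Gronwall's inequality gives $|e(t)|\le C\int_0^T|A_\mu|\,ds$. This proves (3.3), and also
$$\int_0^T(|z|^2+|\dot e|^2)\,dt\le C\|\mu\|^2.$$
Integration by parts yields
$$z(T)=Q(\mu)+B_\mu(T)e(T)-\int_0^TB_\mu\dot e\,dt+\int_0^T\varrho\,dt,$$
and (3.4) follows from the Cauchy–Schwarz inequality. ∎

For (3.1), a relaxed control acts through the drift $\sum\lambda_ib(x,a_i)$ and the noise $\sum\sqrt{\lambda_i}\,\sigma(x,a_i)\,dW^i$, with independent copies $W^i$ of $W$.

**Proposition 3.3.** *Let (C3) hold. Along every relaxed control $\nu$ there is a frame, with dimension and bounds independent of $\nu$, such that for every relaxed control $\hat\nu$,*
$$|\mathcal J(\hat\nu)-\mathcal J(\nu)-Q_q(\hat\nu-\nu)|\le C\|\hat\nu-\nu\|^2.\tag{3.5}$$
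*Here $Q_q$ is the last component of $Q$.*

*Proof.* See Appendix B. ∎

It remains to record how $[\mu,\mu]$ is evaluated. Write $\xi=(\xi^V,\xi^M)$ for $\xi\in\mathbb R^d$. Let $\langle\cdot\rangle:\mathbb R^{d\times d}\to\mathbb R^q$ be the linear map determined by $\langle\xi\eta^\top\rangle=\xi^M\eta^V$. For a sequence $(\xi_k)$, put $\xi_{k+1/2}=(\xi_k+\xi_{k+1})/2$.

**Lemma 3.4.** *Let $\mu$ be a variation.*

*(i) Suppose that $Z=(A,B)$ is Lipschitz, $Z(0)=0$, and $\dot Y_\mu=\dot Z+O(h)$ a.e. Then $Y_\mu=Z+O(h)$ and*
$$\Big|[\mu,\mu]-\int_0^T\dot BA\,dt\Big|\le Ch\Big(h+|Z(T)|+\int_0^T|Z|\,dt\Big).$$

*(ii) Suppose that $\dot Y_\mu=\xi_{k+1}-\xi_k+O(h)$ on each $I_k$. Then $|Y_\mu|\le Ch(1+|\xi_0|+|\xi_k|+|\xi_{k+1}|)$ on $I_k$, and*
$$[\mu,\mu]=h^2\sum_k\big\langle(\xi_{k+1}-\xi_k)\xi_{k+1/2}^\top\big\rangle+O\Big(h^2\Big(1+|\xi_0|^2+|\xi_N|^2+h\sum_k|\xi_k|^2\Big)\Big).$$

*Proof.* Write $Y_\mu=Z+e$, so that $|e|+|\dot e|\le Ch$. The difference in (i) equals
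$$\int_0^T\dot e^M(A+e^V)\,dt+B(T)e^V(T)-\int_0^TB\dot e^V\,dt,$$
which has the stated bound.

For (ii), let $Z$ interpolate linearly the values $Z(t_k)=h(\xi_k-\xi_0)$. Then $\int_0^T\dot BA\,dt$ equals the main term in (ii) minus $h^2\langle(\xi_N-\xi_0)\xi_0^\top\rangle$. Now apply (i). ∎

## 4. Second-order error estimates

The first result concerns convex velocity sets.

**Theorem 4.1.** *Let (C1) and (C2) hold. For every $u\in\mathcal U$ there is $\hat u\in\mathcal U_h$ such that*
$$|x^{\hat u}(T)-x^u(T)|\le Ch^2,\qquad \max_{t\in[0,T]}|x^{\hat u}(t)-x^u(t)|\le Ch.$$
*Consequently,*
$$d_H(\mathcal R,\mathcal R_h)\le Ch^2,$$
*and $0\le\inf_{\mathcal U_h}J-\inf_{\mathcal U}J\le Ch^2$ for every $L$-Lipschitz $g$.*

Without convexity, the same accuracy is attained in the mean.

**Theorem 4.2.** *Let (C1) hold. For every $u\in\mathcal U$ there is a random element $\hat u$ of $\mathcal U_h$, taking finitely many values, such that*
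$$|\mathbb E\,x^{\hat u}(T)-x^u(T)|\le Ch^2,\qquad \max_{t\in[0,T]}\mathbb E|x^{\hat u}(t)-x^u(t)|^2\le Ch^2.$$
*Consequently, $d_H(\operatorname{co}\mathcal R,\operatorname{co}\mathcal R_h)\le Ch^2$. If $g$ is $L$-Lipschitz and $g-L|\cdot|^2$ is concave, then*
$$0\le\inf_{\mathcal U_h}J-\inf_{\mathcal U}J\le Ch^2.$$

**Theorem 4.3.** *Let (C3) hold. Then $0\le\inf_{\mathcal U_h}\mathcal J-\inf_{\mathcal U}\mathcal J\le Ch^2$.*

The proofs are given in Section 5. We first draw a consequence for dynamic programming. Let $v(t,x)$ be the value function of (1.1) started from $x$ at time $t$. With Heun's step
$$H(x,a)=x+\tfrac h2\big[f(x,a)+f(x+hf(x,a),a)\big],$$
define $v_N=g$ and $v_k(x)=\inf_{a\in U}v_{k+1}(H(x,a))$.

**Corollary 4.4.** *If $f$ and $g$ satisfy the hypotheses of Theorem 4.1 or of Theorem 4.2, then $\sup_{k,x}|v_k(x)-v(t_k,x)|\le Ch^2$.*

*Proof.* By (C1), $H(\cdot,a)$ differs from the exact one-step flow by $O(h^3)$. By Gronwall's inequality, $v_k$ therefore differs from the infimum of the cost over mesh controls by $O(h^2)$. The constants in the theorems are uniform in the initial state and over horizons at most $T$. For a single remaining step, averaging the control and applying Carathéodory's theorem gives an endpoint error $O(h^2)$ directly: in the mean for general $U$, and exactly under (C2). ∎

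**Remark 4.1.** The constants in Theorems 4.1 and 4.2 do not depend on $m$ or on the shape of $U$. Local bounds on the data suffice when all trajectories stay in a bounded set, because multiplication by a cutoff preserves (C2). We use this in the examples. Constraints along the whole trajectory are not covered.

**Remark 4.2.** Theorem 4.3 does not extend to adapted controls, for which Krylov [12] and Jakobsen, Picarelli and Reisinger [9] proved the orders $1/6$ and $1/4$. Let $T=1$, $x_0=0$, let $U$ be the unit circle, and take
$$dx_1=dW,\qquad dx_2=(1-u_1\cos x_1-u_2\sin x_1)\,dt,\qquad g=x_2.$$
The optimal adapted control has cost $0$. The best adapted mesh control has cost $N\int_0^h(1-e^{-s/2})\,ds\sim h/4$.

In the following examples, $T=1$ and $x_0=0$.

**Example 4.1** (the order two is optimal). Let $U$ be the unit disk, $\dot x_1=1$, $\dot x_2=u_1\cos x_1+u_2\sin x_1$ and $g=-x_2$. Then
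$$\inf_{\mathcal U}J=-1,\qquad \inf_{\mathcal U_h}J=-\frac2h\sin\frac h2=-1+\frac{h^2}{24}+O(h^4).$$
This shows that the order in all three theorems is optimal.

**Example 4.2** (the hypotheses are needed). Let $\dot x=u$ and $U=\{-1,1\}$. Then $d_H(\mathcal R,\mathcal R_h)=h$. For $g=|x|$ and odd $N$, the two infima differ by $h$. So neither (C2) in Theorem 4.1 nor semiconcavity in Theorem 4.2 can be dropped.

**Example 4.3** (trajectories are only first-order accurate). Let $U$ be the unit disk and
$$\dot x_1=u_1,\qquad\dot x_2=u_2,\qquad\dot x_3=x_1u_2-x_2u_1.$$
For $u(t)=(\cos(2\pi t/h),\sin(2\pi t/h))$, the components $x_1,x_2$ vanish at the mesh points, and $x_3(1)=h/(2\pi)$.

Suppose that a mesh trajectory is within $\delta$ of this one at all mesh points. Its third component then changes by at most $\delta^2$ in each step. Hence $h/(2\pi)\le\delta+\delta^2/h$, which forces $\delta>h/8$. Nevertheless, by Theorem 4.1 the endpoint can be reached within $Ch^2$.

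## 5. Proofs of the main results

We first pass from a measurable control to a relaxed mesh control, and then round the latter. Both steps use only Definition 3.1.

### 5.1. Cancelling the quadratic term

**Proposition 5.1.** *Let $\Gamma$ be a frame along $u\in\mathcal U$. There is a relaxed control $\nu$, equal on each $I_k$ to a fixed measure $\nu_k$ with at most $d+1$ atoms, such that $\mu=\nu-\delta_u$ satisfies*
$$\max_t|Y_\mu(t)|\le Ch,\qquad |Q(\mu)|\le Ch^2.\tag{5.1}$$

*Proof.* Write $j(s)=(V(s),M(s))=\Gamma(s,u(s))$. Integrals without limits are taken over $[0,T]$. There are five steps.

**Step 1: Averaging with hat functions.** Let $\tau_k=t_k+h/2$. Let $\pi_k$ be the continuous function with $\pi_k(\tau_l)=\delta_{kl}$ that is linear between consecutive midpoints and constant on $[0,\tau_0]$ and on $[\tau_{N-1},T]$. Then
$$\sum_k\pi_k=1,\qquad \int\pi_k=h,\qquad \sum_k\tau_k\pi_k(s)=s\quad\text{on }[\tau_0,\tau_{N-1}].$$
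Put $\omega(t,s)=\pi_k(s)/h$ for $t\in I_k$, and
$$\theta(t,s)=\int_0^t\omega(t',s)\,dt',\qquad D(t,s)=\theta(t,s)-\mathbf 1_{\{s<t\}}.$$
The kernel $\omega$ has integral one in each variable. Both $\omega$ and $D$ vanish for $|t-s|>3h/2$, and $|D|\le1$. Define
$$\mu^0(t)=\int\omega(t,s)\delta_{u(s)}\,ds-\delta_{u(t)},\qquad \beta(s,r)=\int\omega(t,s)\theta(t,r)\,dt-\mathbf 1_{\{r<s\}}.$$
We claim that
$$Y_{\mu^0}=O(h),\qquad Q(\mu^0)=\Big\langle\iint\beta(s,r)j(s)j(r)^\top ds\,dr\Big\rangle+O(h^2).\tag{5.2}$$

Since $\Gamma$ is Lipschitz in $t$, Lemma 3.4(i) applies with $Z(t)=\int D(t,r)j(r)\,dr=O(h)$. It gives the first assertion, and also
$$[\mu^0,\mu^0]=\iint\Big(\int\omega(t,s)D(t,r)\,dt-D(s,r)\Big)M(s)V(r)\,ds\,dr+O(h^2).$$
Next, (3.2) gives
$$V(t,u(s))-V(s)=\int_s^t[M(s)V(r)-M(r)V(s)]\,dr+O(|t-s|^2).$$
Integrate this against $\omega(t,s)\,dt\,ds$, and use
$$\int\omega(t,s)\big(\mathbf 1_{\{r<t\}}-\mathbf 1_{\{r<s\}}\big)dt=-D(r,s)\qquad(r\ne s).$$
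The result is
$$A_{\mu^0}(T)=\iint\big(D(s,r)-D(r,s)\big)M(s)V(r)\,ds\,dr+O(h^2).$$
The two kernels add up to $\int\omega(t,s)D(t,r)\,dt-D(r,s)$, which equals $\beta(s,r)$ for $r\ne s$. This proves (5.2).

The kernel $\beta$ is bounded by one and vanishes for $|s-r|>3h$. It also satisfies
$$\beta(s,r)=-\beta(r,s)\quad(s\ne r),\qquad \int\beta(s,r)\,dr=0\quad\text{for }s\in[\tau_0,\tau_{N-1}].\tag{5.3}$$
The first identity follows by integrating $\partial_t(\theta(t,s)\theta(t,r))$ over $t$. For the second, $\int\theta(t,r)\,dr=t$, so the integral equals $\sum_k\tau_k\pi_k(s)-s$.

**Step 2: Distributing the defect among the steps.** Put
$$\psi(s)=-\frac1h\int\beta(s,r)j(r)\,dr.$$
This function is bounded. We have, uniformly in $t$,
$$\int_0^t\psi\,ds=O(h),\qquad \int_0^t\big(j\psi^\top+\psi j^\top\big)ds=O(h).\tag{5.4}$$
Indeed, by (5.3), $\int_0^t\beta(s,r)\,ds$ vanishes unless $r<\tau_0$ or $|r-t|\le3h$, and it is always $O(h)$. This gives the first bound. In the second, the contribution of $(s,r)\in[0,t]^2$ vanishes by antisymmetry. The rest is $h^{-1}$ times the integral of a bounded function over a set of area $O(h^2)$.

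For $0\le k\le N-2$, define
$$\gamma_k=\frac1h\int\psi\sum_{l\le k}\pi_l\,ds,\qquad \psi_k=\psi+6\gamma_{k-1}\pi_{k-1}-6\gamma_k\pi_{k+1},$$
where the middle term is absent for $k=0$. Set $\psi_{N-1}=0$. By (5.4), the $\gamma_k$ and $\psi_k$ are bounded. Since $\int\pi_k\pi_{k+1}=h/6$,
$$\int\psi_k\pi_k\,ds=0.\tag{5.5}$$
Moreover, for $k\le N-2$,
$$\sum_{l\le k}\psi_l\pi_l=\psi\sum_{l\le k}\pi_l-6\gamma_k\pi_k\pi_{k+1}.$$
Therefore the bounded matrices $\Lambda_k=h^{-1}\int j\psi_k^\top\pi_k\,ds$ satisfy
$$\sum_{l<k}\Lambda_l=\frac1h\int_0^{t_k}j\psi^\top ds+O(1),\qquad 0\le k\le N.$$
Combining this with (5.4) and (5.2), we obtain, in the operator norm,
$$\|\Lambda_k\|\le C_0,\qquad \Big\|\sum_{l<k}(\Lambda_l+\Lambda_l^\top)\Big\|\le C_0,\tag{5.6}$$
$$Q(\mu^0)+h^2\sum_k\langle\Lambda_k\rangle=O(h^2).\tag{5.7}$$

**Step 3: Bounded loops with the opposite area.** Fix a constant $K\ge4(C_0+1)$. We construct $d\times d$ matrices $\Xi_k$, with singular values in $[K/2,2K]$, such that
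$$\Xi_0=KI,\qquad (\Xi_{k+1}-\Xi_k)\,\Xi_{k+1/2}^\top=\Lambda_k.\tag{5.8}$$
Suppose that $\Xi_0,\dots,\Xi_k$ have been found. For $\|X\|\le1$ we have $\|(\Xi_k+X/2)^{-1}\|\le4/K$. Thus
$$X\mapsto\Lambda_k(\Xi_k+X/2)^{-\top}$$
maps the unit ball continuously into itself. Take a fixed point $X$, by Brouwer's theorem, and put $\Xi_{k+1}=\Xi_k+X$. Then (5.8) holds. Adding (5.8) to its transpose and summing gives
$$\Xi_{k+1}\Xi_{k+1}^\top=K^2I+\sum_{l\le k}(\Lambda_l+\Lambda_l^\top).$$
By (5.6), the singular values stay in the stated range, and the induction continues.

Put $(\varphi_k^1,\dots,\varphi_k^d)^\top=\Xi_{k+1/2}^{-1}\psi_k$. Since $\|\Xi_{k+1/2}^{-1}\|\le4/K$, a sufficiently large constant $K$ ensures, together with (5.5), that
$$\sum_{i=1}^d|\varphi_k^i(s)|\le1,\qquad \int\varphi_k^i\pi_k\,ds=0.\tag{5.9}$$
Define the variations
$$\mu^i(t)=\frac1h\int\varphi_k^i(s)\pi_k(s)\,\delta_{u(s)}\,ds,\qquad t\in I_k.$$
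By (5.8), the vector $h^{-1}\int j\varphi_k^i\pi_k\,ds$ is the $i$th column of $\Xi_{k+1}-\Xi_k$. On $I_k$ it differs from $\dot Y_{\mu^i}$ by $O(h)$. Apply Lemma 3.4(ii) to each column and sum over $i$. By (5.8),
$$Y_{\mu^i}=O(h),\qquad \sum_{i=1}^d[\mu^i,\mu^i]=h^2\sum_k\langle\Lambda_k\rangle+O(h^2).\tag{5.10}$$

**Step 4: Removing the linear and mixed terms.** Let $\bar\mu$ be any variation, and let $\varepsilon$ equal $\varepsilon_k\in[-1,1]$ on $I_k$. Then
$$Q(\bar\mu+\varepsilon\mu^i)=Q(\bar\mu)+\sum_k\varepsilon_k\ell_k+[\varepsilon\mu^i,\varepsilon\mu^i],\tag{5.11}$$
where the vectors $\ell_k\in\mathbb R^q$ do not depend on $\varepsilon$. Apply Lemma 2.1 to the function equal to $\ell_k$ on $I_k$. Let $\varepsilon_k$ be the mean over $I_k$ of the resulting sign function. Then $\sum_k\varepsilon_k\ell_k=0$.

The steps split into at most $2q+1$ consecutive groups. Each group is either a single step or a run on which $\varepsilon$ is constantly $1$ or constantly $-1$. In particular, $Y_{\varepsilon\mu^i}=O(h)$.

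On a run, $\dot B_{\varepsilon\mu^i}=\pm\dot B_{\mu^i}$ and $A_{\varepsilon\mu^i}=\pm A_{\mu^i}+c$, with the same sign and a constant $c=O(h)$. The contributions of the run to $[\varepsilon\mu^i,\varepsilon\mu^i]$ and $[\mu^i,\mu^i]$ thus differ by an increment of $B_{\mu^i}$ applied to $c$, which is $O(h^2)$. On a single step, both contributions are $O(h^2)$. Hence
$$Q(\bar\mu+\varepsilon\mu^i)=Q(\bar\mu)+[\mu^i,\mu^i]+O(h^2).$$

Start from $\mu^0$ and apply this successively for $i=1,\dots,d$. By (5.2), (5.7) and (5.10), the resulting variation
$$\tilde\mu=\mu^0+\sum_{i=1}^d\varepsilon^i\mu^i$$
satisfies (5.1). On $I_k$ we have
$$\delta_{u(t)}+\tilde\mu(t)=\tilde\nu_k:=\frac1h\int\Big(1+\sum_i\varepsilon^i_k\varphi_k^i(s)\Big)\pi_k(s)\,\delta_{u(s)}\,ds.$$
This does not depend on $t$, and it is a probability measure by (5.9).

**Step 5: Reduction to finitely many atoms.** By Carathéodory's theorem, choose a probability measure $\nu_k$ with at most $d+1$ atoms such that $\Gamma(t_k,\nu_k)=\Gamma(t_k,\tilde\nu_k)$. Let $\mu'=\nu_k-\tilde\nu_k$ on $I_k$.

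Then $\Gamma(t,\mu'(t))=O(h)$. Integrating (3.2) against $\mu'$ improves this to $V(t,\mu'(t))=O(h^2)$. Thus $A_{\mu'}=O(h^2)$ and $\dot B_{\mu'}=O(h)$. It follows that
$$Q(\tilde\mu+\mu')-Q(\tilde\mu)=A_{\mu'}(T)+[\mu',\tilde\mu+\mu']+[\tilde\mu,\mu']=O(h^2).$$
So $\mu=\tilde\mu+\mu'$ satisfies (5.1). ∎

### 5.2. Rounding

**Proposition 5.2.** *Let $\nu=\sum_{i=0}^d\lambda_{k,i}\delta_{a_{k,i}}$ on each $I_k$, and let $\Gamma$ be a frame along $\nu$. There is a random mesh control $\hat u$, taking finitely many values, such that $\mu=\delta_{\hat u}-\nu$ satisfies*
$$\max_t\mathbb E|Y_\mu(t)|^2\le Ch^2,\qquad |\mathbb E\,Q(\mu)|\le Ch^2.$$

*Proof.* Apply Lemma 2.2 to $w_{k,i}=\Gamma(t_k,a_{k,i})-\Gamma(t_k,\nu(t_k))$, and put $\hat u=a_{k,i_k}$ on $I_k$. Then $\mathbb E\mu(t)=0$, so $\mathbb EA_\mu(T)=0$.

On $I_k$ we have $\dot Y_\mu=\xi_{k+1}-\xi_k+O(h)$, with a nonrandom constant. Lemma 3.4(ii) and the bound $\mathbb E|\xi_k|^2\le C$ give the first assertion, and also
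$$\mathbb E[\mu,\mu]=h^2\sum_k\mathbb E\big\langle w_{k,i_k}\xi_{k+1/2}^\top\big\rangle+O(h^2).$$
Every term of the sum vanishes, because $\mathbb E[\xi_{k+1/2}\mid i_k]=0$. ∎

### 5.3. Proofs of Theorems 4.1–4.3

Let (C1) hold and fix $u\in\mathcal U$. Propositions 3.2 and 5.1 give a relaxed mesh control $\nu$ with
$$|x^\nu(T)-x^u(T)|\le Ch^2,\qquad \max_t|x^\nu(t)-x^u(t)|\le Ch.\tag{5.12}$$

*Proof of Theorem 4.1.* By (C2), there is $a_k\in U$ with
$$f(x^\nu(\tau_k),a_k)=f(x^\nu(\tau_k),\nu_k).$$
Put $\hat u=a_k$ on $I_k$, and $\varrho(t)=f(x^\nu(t),\hat u(t))-f(x^\nu(t),\nu(t))$.

On $I_k$, the function $\varrho$ has a bounded Lipschitz derivative and vanishes at the midpoint. Hence $\varrho=O(h)$ and $\int_{I_k}\varrho\,dt=O(h^3)$. Consequently $\int_0^t\varrho\,ds=O(h^2)$ for all $t$. Since
$$x^{\hat u}(t)-x^\nu(t)=\int_0^t\big[f(x^{\hat u},\hat u)-f(x^\nu,\hat u)\big]ds+\int_0^t\varrho\,ds,$$
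Gronwall's inequality gives $\max_t|x^{\hat u}-x^\nu|\le Ch^2$. With (5.12), this proves the two estimates. The consequences follow because $\mathcal U_h\subset\mathcal U$. ∎

*Proof of Theorem 4.2.* Apply Proposition 5.2 to the frame of Proposition 3.2 along $\nu$. Then $\mathbb E\|\mu\|^2\le Ch^2$. By (3.3) and (3.4),
$$|\mathbb E\,x^{\hat u}(T)-x^\nu(T)|\le Ch^2,\qquad \max_t\mathbb E|x^{\hat u}(t)-x^\nu(t)|^2\le Ch^2.$$
With (5.12), this gives the two estimates. The bound for the convex hulls follows from $\mathbb E\,x^{\hat u}(T)\in\operatorname{co}\mathcal R_h$.

Under the hypothesis on $g$, there is a vector $p$ with $|p|\le L$ such that
$$g(y)\le g(x^u(T))+p\cdot(y-x^u(T))+L|y-x^u(T)|^2\qquad\text{for all }y.$$
Hence $\inf_{\mathcal U_h}J\le\mathbb EJ(\hat u)\le J(u)+Ch^2$. Take the infimum over $u$. ∎

*Proof of Theorem 4.3.* Fix $u\in\mathcal U$. Propositions 3.3 and 5.1 give a relaxed mesh control $\nu$ with $\mathcal J(\nu)\le\mathcal J(u)+Ch^2$. Apply Proposition 5.2 to the frame of Proposition 3.3 along $\nu$. By (3.5), the average of $\mathcal J(\hat u)$ over the finitely many values of $\hat u$ is at most $\mathcal J(\nu)+Ch^2$. One of these values is therefore a nonrandom mesh control with cost at most $\mathcal J(u)+Ch^2$. ∎

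## Appendix A. Proof of Lemma 2.2

**Step 1: A law divisible by every short segment.** For $w\in\mathbb R^d$, put
$$\mathcal A_w\phi(z)=\int_{-1/2}^{1/2}\phi(z-sw)\,ds.$$
We construct $r_0=r_0(d)>0$ and an even probability density $\rho$ with finite second moment, with the following property: for every $|w|\le r_0$, there is an even probability density $\kappa_w\le2\rho$ such that $\rho=\mathcal A_w\kappa_w$.

Let $\chi\not\equiv0$ be smooth, real, even and supported in the ball of radius $1/2$. Let $\rho$ be the convolution of $\hat\chi^2$ with $(1+|z|^2)^{-d-1}$, normalized to have integral one. The Fourier transform of $\rho$ is supported in the closed unit ball, and
$$\rho(z-y)\le C(1+|y|^2)^{d+1}\rho(z).$$
Choose a Schwartz function $\eta$ with $\hat\eta=1$ on that ball. Suppose that $|\phi|\le\rho$ and that $\hat\phi$ is supported in the ball. Then $(I-\mathcal A_w)\phi=(\eta-\mathcal A_w\eta)*\phi$ has the same support property, and
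$$|(I-\mathcal A_w)\phi|\le C\rho\int(1+|y|^2)^{d+1}|\eta-\mathcal A_w\eta|\,dy\le\tfrac12\rho$$
for $|w|\le r_0$, provided that $r_0$ is small enough. The series
$$\kappa_w=\sum_{i\ge0}(I-\mathcal A_w)^i\rho$$
therefore converges, and $|\kappa_w-\rho|\le\rho$. Its sum is even and solves $\mathcal A_w\kappa_w=\rho$, so it has integral one.

**Step 2: A two-point move.** Let $R$ have density $\rho$, and let $|w|\le r_0$ and $\theta\in[0,1]$. Using fresh randomness, sample a decomposition $R=\zeta+\Upsilon w$ from its conditional law given $R$. Here $\zeta$ has density $\kappa_w$, and $\Upsilon$ is uniform on $[-\frac12,\frac12]$ and independent of $\zeta$. Put
$$E=\mathbf 1_{\{\Upsilon<\theta-1/2\}},\qquad R^+=R+(E-\theta)w.$$
Then $P(E=1)=\theta$. The variable $\Upsilon^+=\Upsilon+E-\theta$ is again uniform, so $R^+$ has density $\rho$.

Given $E=1$, the means of $\Upsilon$ and $\Upsilon^+$ are $(\theta-1)/2$ and $(1-\theta)/2$. Given $E=0$, they are $\theta/2$ and $-\theta/2$. Since $\zeta$ is centered and independent of $E$,
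$$\mathbb E[R+R^+\mid E]=0.\tag{A.1}$$

**Step 3: The general move.** By scaling, assume $2r=r_0$. We maintain $d$ independent vectors $R_0,\dots,R_{d-1}$, each with density $\rho$, and let $\xi_k$ be their sum before step $k$. This gives the bound on $\mathbb E|\xi_k|^2$.

Fix $k$ and discard the atoms of weight zero. Call the others $w_0,\dots,w_p$, with weights $\lambda_0,\dots,\lambda_p$, where $p\le d$. Let $\bar w_i$ be the barycenter of $w_i,\dots,w_p$, so that $\bar w_0=0$ and $\bar w_p=w_p$.

For each $i<p$, apply Step 2 independently to $R_i$, with
$$w=w_i-\bar w_{i+1},\qquad \theta=\frac{\lambda_i}{\lambda_i+\dots+\lambda_p}.$$
This produces independent triples $(R_i,E_i,R_i^+)$. The increment $R_i^+-R_i$ equals $w_i-\bar w_i$ if $E_i=1$, and $\bar w_{i+1}-\bar w_i$ otherwise.

Let $i_k$ be the first $i$ with $E_i=1$, or $p$ if there is none. Replace $R_i$ by $R_i^+$ for $i\le\min(i_k,p-1)$, and leave the other vectors unchanged. Then $P(i_k=i)=\lambda_i$, and the increments add up to $w_{i_k}$.

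Whether $R_i$ is replaced depends only on the triples of lower index. In either case, the conditional law of its new value given these triples has density $\rho$. So the new vectors are again independent with density $\rho$.

Finally, condition on $i_k=l$. A replaced vector contributes zero to the mean of $\xi_k+\xi_{k+1}$, by (A.1) and the independence of the triples. An unchanged vector is centered and independent of the event $\{i_k=l\}$. Hence $\mathbb E[\xi_k+\xi_{k+1}\mid i_k]=0$. ∎

## Appendix B. Proof of Proposition 3.3

Let $c(a)\in\mathbb R^{q-1}$ list the monomials in $a$ of degree at most two. By (C3), the generator of (3.1) under the constant control $a$ is $\sum_ic_i(a)\mathcal L_i$. Each $\mathcal L_i$ is a differential operator of order at most two, with smooth coefficients that are bounded together with all their derivatives.

Let $x$ and $\hat x$ be the states under $\nu$ and $\hat\nu$. Let $\mathcal L(t)=\sum_ic_i(\nu(t))\mathcal L_i$, with transition operators $P_{r,t}$.

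We use the following standard consequence of the differentiability of solutions in the initial point [11, Chapter V]. The operators $P_{r,t}$ are bounded on each $C_b^k$, uniformly in $r,t,\nu$. For smooth $\phi$ with bounded derivatives, $P_{r,t}\phi$ solves the backward Kolmogorov equation, in integrated form in time.

Put $p(t)=P_{t,T}g$ and
$$\alpha_i(t)=\mathbb E\,(\mathcal L_ip(t))(x(t)),\qquad S_{il}(t)=\mathbb E\,(\mathcal L_l\mathcal L_ip(t))(x(t)).$$
The matrix $S$ involves the derivatives of $p$ of orders one to four. They play the part of the four adjoint processes of [22]. By Itô's formula, $\alpha$ and $S$ are bounded and Lipschitz, and
$$\dot\alpha=(S-S^\top)\,c(\nu).$$
It follows that
$$V(t,a)=\big(c(a),\,c(a)\cdot\alpha(t)\big),\qquad M(t,a)(y,y_0)=\big(0,\,c(a)\cdot S(t)y\big),$$
where $(y,y_0)\in\mathbb R^{q-1}\times\mathbb R$, defines a frame along $\nu$.

Let $\mu=\hat\nu-\nu$, and let $X(t)=\int_0^tc(\mu(s))\,ds$. This is the vector of the first $q-1$ components of $A_\mu(t)$. By definition,
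$$Q_q(\mu)=\int_0^T\dot X\cdot(\alpha+SX)\,dt.$$

Write $\Delta_t(\phi)=\mathbb E\phi(\hat x(t))-\mathbb E\phi(x(t))$. Itô's formula applied to $(P_{r,t}\phi)(\hat x(r))$ gives
$$\Delta_t(\phi)=\sum_i\int_0^t\dot X_i(r)\,\mathbb E\,(\mathcal L_iP_{r,t}\phi)(\hat x(r))\,dr.\tag{B.1}$$
The expectation under the integral is bounded and Lipschitz in $r$, with bounds $C\|\phi\|_{C^4}$. Integration by parts therefore yields
$$|\Delta_t(\phi)|\le C\|\phi\|_{C^4}\,\delta(t),\qquad \delta(t):=|X(t)|+\int_0^t|X|\,ds.\tag{B.2}$$

Put $F_i(t)=\Delta_t(\mathcal L_ip(t))$. By Itô's formula and the equation for $p$,
$$\dot F_i=\Delta_t\big((\mathcal L(t)\mathcal L_i-\mathcal L_i\mathcal L(t))p\big)+\sum_l\dot X_l\big(S_{il}+\Delta_t(\mathcal L_l\mathcal L_ip)\big).$$
By (B.2), $\dot F=S\dot X+O(\delta)$. Since $S$ is Lipschitz, the function $e=F-SX$ satisfies $e(0)=0$ and $|\dot e|\le C\delta$.

Finally, (B.1) with $t=T$ and $\phi=g$ gives
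$$\mathcal J(\hat\nu)-\mathcal J(\nu)=\int_0^T\dot X\cdot(\alpha+F)\,dt=Q_q(\mu)+X(T)\cdot e(T)-\int_0^TX\cdot\dot e\,dt.$$
The last two terms are bounded by $C\big(|X(T)|^2+\int_0^T|X|^2dt\big)\le C\|\mu\|^2$. ∎
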